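\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cont}{cont}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:mult}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\newtheorem*{introC}{Corollary \ref{cor:tableaux}}
\newtheorem*{introD}{Theorem \ref{thm:counter}}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{exo}[prop]{Example}

\title[Ladders and biautomatic structures for crystal monoids]{Ladders and biautomatic structures for the crystal monoids of all finite types}
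\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we prove that the crystal monoid of any finite-dimensional representation of a connected complex reductive group is biautomatic, and that a biautomatic structure is given by the normal forms of a finite convergent presentation. Cain, Gray and Malheiro obtained this for the plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$. Our proof is uniform, and it includes the remaining types $F_4$, $E_6$, $E_7$ and $E_8$. We record the multiplication of a word by a generator in a diagram called a ladder, and show that the Kashiwara operators carry ladders to ladders of the same width. It therefore suffices to build ladders of bounded width for words of highest weight, and for these we give a closed formula. We also show that the theorem does not extend to abstract crystals: there is a crystal basis with eight vertices whose monoid is neither automatic nor finitely presented.
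\end{abstract}
\maketitle

\section{Introduction}
\noindent In \cite{Schensted}, Schensted attached a Young tableau to every word over an ordered alphabet, and in \cite{Knuth}, Knuth found the relations that connect two words with the same tableau. The quotient of the free monoid by these relations is the \emph{plactic monoid} of Lascoux and Sch\"utzenberger \cite{LS}. As recounted in \cite{CGM19}, Zelmanov asked in 2011 whether this monoid is \emph{automatic}, that is, whether it has a regular language of representatives on which multiplication by a generator can be checked by a finite automaton. In \cite{CGM15}, Cain, Gray and Malheiro showed that it is \emph{biautomatic}: this can be done for multiplication on either side.

\smallskip
\noindent Kashiwara's crystals \cite{Kas91} place the plactic monoid in a large family. Every crystal $X$ defines a \emph{crystal monoid} $Pl(X)$, in which two words are identified when they occupy the same position in isomorphic connected components. In \cite{Lit}, Littelmann constructed in this way a plactic monoid $Pl(\g)$ for each complex semisimple Lie algebra $\g$, and parameterized its elements by standard tableaux. Lecouvey worked out relations and insertion algorithms in the classical types and in type $G_2$, see \cite{Lec}. In \cite{CGM19}, Cain, Gray and Malheiro took up the problem of finding biautomatic structures and finite convergent presentations for crystal monoids. They solved it for the plactic monoids of types $A_n$, $B_n$, $C_n$, $D_n$ and $G_2$, by means of the explicit tableaux and relations of these types. The presentation in type $C_n$ was found independently by Hage \cite{HageC}.

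\smallskip
\noindent To our knowledge, automaticity has remained open in types $F_4$, $E_6$, $E_7$, $E_8$, and for the crystal of a general representation in any type. It would not follow from a finite convergent presentation, see \cite{CGM17}. The preprint \cite{Hage} asserts that the fundamental crystals give a finite convergent presentation of every $Pl(\g)$. We shall see in Proposition \ref{prop:branch} that the rewriting system proposed there fails to be one when the Dynkin diagram has a branch vertex, and so in all three types $E$.

\smallskip
\noindent In \cite{Meha}, Meha determined the form of the relations among the relations of the plactic monoid of type $C$. Following Lebed \cite{Lebed}, he adjoined an empty column $\epsilon$ to the generators, so that rewriting keeps the length of a word fixed. He then showed that the Kashiwara operators transport an entire diagram of rewriting steps without changing its shape, so that only diagrams of highest weight need to be computed. The method is developed further in \cite{Meha2}. Reduction to highest weight is also used in the proofs of \cite{CGM19}.

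\smallskip
\noindent In this article we apply Meha's method to diagrams of unbounded length, namely to the computations of an automaton. This solves the problem of Cain, Gray and Malheiro for the crystal of every finite-dimensional representation. The proof has four steps.
\begin{itemize}
\item[1.] Pad two words $u,v$ with $\epsilon$ to the same length, and certify an equality $ux=v$ by a diagram called a \emph{ladder}. A finite automaton can guess a ladder of bounded width.
\item[2.] Show that the Kashiwara operators preserve ladders and their width.
\item[3.] Write down a ladder of bounded width when $ux$ is of highest weight.
\item[4.] Choose normal forms in the commutative monoid of highest weights, and lift them to $Pl(X)$.
\end{itemize}

\noindent Some ingredients have close relatives elsewhere. Step 3 uses the stability of the decomposition of $B(\lambda)\otimes B(\mu)$ for large $\lambda$, which also underlies the presentations of categories of crystals by Alqady, He and Tubbenhauer \cite{AHT}. Our automaton for standard words remembers a \emph{right end} in the sense of Matassa and Yuncken \cite{MY}; the defining chains of \cite{Lit} could serve the same purpose. The question of when standardness can be tested on adjacent columns is studied by M\"uller in \cite{Mul1,Mul2}. We prove the statements of this kind that we need.

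\subsection{Organisation of the article}
\noindent Section \ref{sec:prelim} fixes the notation for crystals, standard words, automata and rewriting. We write $[w]$ for the element represented by a word $w$. In Section \ref{sec:ladders} we define ladders and let the Kashiwara operators act on them.

\smallskip
\noindent Section \ref{sec:hw} contains the computations in highest weight. Two words of equal length are called \emph{$C$-close} if the total shapes of their corresponding prefixes differ by at most $C$. We obtain the following.

\begin{introA}
Let $A$ be a finite set of crystal elements, $x$ a crystal element and $C\in\N$. The pairs $(u,v)$ of $C$-close standard words over $A$ with $[u]\cdot x=[v]$ form a regular language over $A\times A$. So do those with $x\cdot[u]=[v]$.
\end{introA}

\noindent In Section \ref{sec:shapes} we parameterize the highest weight elements of $Pl(X)$ by chains of finite sets. In Section \ref{sec:main} we lift such parameterizations to $Pl(X)$. A first consequence concerns Littelmann's monoid.

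\begin{introC}
For every complex semisimple Lie algebra $\g$ and every numbering of its fundamental weights, the standard tableaux form a biautomatic structure for $Pl(\g)$. In particular, the plactic monoids of types $F_4$, $E_6$, $E_7$ and $E_8$ are biautomatic.
\end{introC}

\noindent We then prove the main result.

\begin{introB}
Let $X$ be the crystal of a finite-dimensional representation of a connected complex reductive group. Then $Pl(X)$ has a finite convergent presentation whose normal forms are a biautomatic structure.
\end{introB}

\noindent The definition of a crystal monoid in \cite{CGM19} also allows labeled graphs that do not come from a representation. We end by showing that the problem has a negative answer in that generality.

\begin{introD}
There is a crystal basis with eight vertices and two labels, with weights in a free abelian group, whose crystal monoid is neither automatic nor finitely presented.
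\end{introD}

\section{Preliminary notions}\label{sec:prelim}
\subsection{Crystals}
Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$, for $i\in I=\{1,\dots,n\}$. Let $G_0$ be the simply connected group of $\g$, and let $G=G_0\times(\mathbb{C}^\times)^d$ with $d\geq0$. Every connected complex reductive group is a quotient of such a group by a finite central subgroup, so it is enough to consider representations of $G$. The weight lattice of $G$ is
$$
P=\Z\omega_1\oplus\dots\oplus\Z\omega_n\oplus\Z^d .
$$
For $\lambda\in P$ we write $\lambda(i)$ for the coefficient of $\omega_i$, and call the component in $\Z^d$ the \emph{central part}. We let $\|\lambda\|$ be the largest absolute value of the $n+d$ coordinates of $\lambda$. We set
$$
P^+=\{\lambda\mid \lambda(i)\geq0\text{ for all }i\},\qquad Q^+=\sum_{i\in I}\N\alpha_i,\qquad \supp\lambda=\{i\in I\mid\lambda(i)\neq0\},
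$$
and $\rho_J=\sum_{j\in J}\omega_j$ for $J\subseteq I$. The \emph{height} of $\sum m_i\alpha_i$ is $\sum m_i$.

\smallskip
\noindent For $\lambda\in P^+$, let $B(\lambda)$ be the crystal of the irreducible representation of highest weight $\lambda$. It is a finite set with a map $\wt$ to $P$ and mutually inverse partial maps $e_i,f_i$, the \emph{Kashiwara operators}. We write $\varepsilon_i(x)$ and $\varphi_i(x)$ for the number of times that $e_i$, respectively $f_i$, can be applied to $x$. An element is \emph{of highest weight} if no $e_i$ is defined on it. A \emph{normal crystal} is a disjoint union of crystals $B(\lambda)$. Isomorphisms are required to preserve weights. We use the following facts, see \cite{Kas91,Kas95}.
\begin{itemize}
\item[(K1)] The operator $f_i$ lowers weights by $\alpha_i$, and $\varphi_i(x)-\varepsilon_i(x)=\wt(x)(i)$. The crystal $B(\lambda)$ has exactly one element $b_\lambda$ of highest weight. Its weight is $\lambda$, and all other elements are obtained from it by the $f_i$.
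\item[(K2)] The crystal of a tensor product of representations is the Cartesian product of their crystals, with $\wt(x\otimes y)=\wt(x)+\wt(y)$ and
$$
e_i(x\otimes y)=\begin{cases}e_ix\otimes y&\text{if }\varphi_i(x)\geq\varepsilon_i(y),\\ x\otimes e_iy&\text{otherwise,}\end{cases}
$$
$$
f_i(x\otimes y)=\begin{cases}f_ix\otimes y&\text{if }\varphi_i(x)>\varepsilon_i(y),\\ x\otimes f_iy&\text{otherwise.}\end{cases}
$$
This product of crystals is associative.
\item[(K3)] Put $\lambda^\dagger=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group, so that $\|\lambda^\dagger\|=\|\lambda\|$. There is a bijection $x\mapsto x^\dagger$ from $B(\lambda)$ to $B(\lambda^\dagger)$ that negates weights and exchanges $e_i$ with $f_i$. The map $x\otimes y\mapsto y^\dagger\otimes x^\dagger$ has the same two properties.
\end{itemize}
From (K1) and (K2) we get the usual criterion
\begin{equation}\label{eq:hw}
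x\otimes y\text{ is of highest weight}\iff x\text{ is of highest weight and }\varepsilon_i(y)\leq\wt(x)(i)\text{ for all }i.
\end{equation}

\subsection{Crystal monoids}
Let $\PP=\bigsqcup_{\lambda\in P^+}B(\lambda)$. An element $x\in B(\lambda)$ has \emph{shape} $\sh x=\lambda$. We regard a word $w=c_1\cdots c_k$ with letters in $\PP$ as the element $c_1\otimes\dots\otimes c_k$ of a tensor product. Its connected component is isomorphic, in a unique way, to a unique $B(\nu)$, and we denote the image of $w$ by $[w]\in\PP$. The map $w\mapsto[w]$ commutes with the Kashiwara operators. The product
$$
x\cdot y=[xy]
$$
makes $\PP$ a monoid in which $[uv]=[u]\cdot[v]$, see \cite{Lit,CGM19}. Throughout, juxtaposition is concatenation of words, and a dot is the product in $\PP$. The unit is the \emph{empty column} $\epsilon=b_0$. By (K3), the map $\dagger$ is an anti-automorphism of $\PP$. By \eqref{eq:hw} we have
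\begin{equation}\label{eq:add}
b_\lambda\cdot b_\mu=b_{\lambda+\mu}.
\end{equation}

\begin{defin}
Let $X$ be a finite normal crystal. The \emph{crystal monoid} $Pl(X)$ is the quotient of the free monoid $X^*$ in which $u$ and $v$ are identified if $[u]=[v]$.
\end{defin}

\noindent Thus $Pl(X)$ is a submonoid of $\PP$, namely
$$
Pl(X)=\bigsqcup_{\lambda\in\Gamma(X)}B(\lambda),
$$
where $\Gamma(X)\subseteq P^+$ is the monoid of those $\lambda$ for which $B(\lambda)$ occurs in some tensor power of $X$.

\begin{exo}
For $d=0$ and $X=\bigsqcup_iB(\omega_i)$ we get all of $\PP$. This is the plactic monoid $Pl(\g)$. A central part can be used to record the length of a word. For $d=1$ and $\g=\mathfrak{sl}_{n+1}$, the crystal $B(\omega_1)$ with central part $1$ gives the monoid of Lascoux and Sch\"utzenberger. In type $C_n$, the fundamental crystals and the trivial crystal, all with central part $1$, give the decorated monoid of \cite{Meha}.
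\end{exo}

\subsection{Standard words}
The \emph{type} of a word $w=c_1\cdots c_k$ is the sequence $(\sh c_1,\dots,\sh c_k)$, and its \emph{total shape} $\tau(w)$ is the sum of this sequence. The Kashiwara operators preserve types.

\begin{defin}
A word of type $(\lambda_1,\dots,\lambda_k)$ is \emph{standard} if it lies in the connected component of $b_{\lambda_1}\cdots b_{\lambda_k}$. For $d=0$, a \emph{standard tableau} is a standard word of type $(\omega_{i_1},\dots,\omega_{i_k})$ with $i_1\leq\dots\leq i_k$.
\end{defin}

\noindent These are the standard tableaux of \cite{Lit}. We collect the elementary properties of standard words.

\begin{lemm}\label{lem:std}
Let $p,w,q$ be words.
\begin{itemize}
\item[$i)$] The weight $\tau(w)-\sh[w]$ lies in $Q^+$, and it is zero if and only if $w$ is standard.
\item[$ii)$] The word $pwq$ is standard if and only if $w$ and $p[w]q$ are both standard.
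\item[$iii)$] For $\lambda_1,\dots,\lambda_k\in P^+$, each element of $B(\lambda_1+\dots+\lambda_k)$ is represented by exactly one standard word of type $(\lambda_1,\dots,\lambda_k)$.
\item[$iv)$] If $w=c_1\cdots c_k$ is standard, then so is $w^\dagger=c_k^\dagger\cdots c_1^\dagger$, and so is any word obtained from $w$ by inserting letters $\epsilon$.
\end{itemize}
\end{lemm}
\begin{proof}
The highest weight word in the component of $w$ has the type of $w$ and has weight $\sh[w]$. By (K1), this weight lies in $\tau(w)-Q^+$, and it equals $\tau(w)$ exactly when every letter is of highest weight. This proves $i)$. Part $ii)$ follows from
$$
\tau(pwq)-\sh[pwq]=\big(\tau(w)-\sh[w]\big)+\big(\tau(p[w]q)-\sh[pwq]\big),
$$
as both summands lie in $Q^+$. Part $iii)$ restates the definition, and $iv)$ follows from $i)$.
\end{proof}

\subsection{Biautomatic structures}
Let $M$ be a monoid generated by a finite alphabet $A$, and let $L\subseteq A^*$ be a regular language that maps onto $M$. For $x\in M$ put
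$$
L_x=\{(u,v)\in L\times L\mid ux=v\text{ in }M\},\qquad {}_xL=\{(u,v)\in L\times L\mid xu=v\text{ in }M\}.
$$
We turn a pair of words into a word over $(A\sqcup\{\$\})^2$ by \emph{padding} the shorter one with symbols $\$$, either on the right or on the left. The language $L$ is an \emph{automatic structure} if the right padding of $L_x$ is regular for every $x\in A\cup\{1\}$. In that case it is regular for every $x\in M$, because relations with regular right padding are closed under composition, see \cite{CRRT}. The language $L$ is a \emph{biautomatic structure} if both paddings of both $L_x$ and ${}_xL$ are regular for every $x\in A\cup\{1\}$. This is the strongest of the notions of biautomaticity compared in \cite{HT}, and it is the one used in \cite{CGM19}.

\subsection{Convergent and coherent presentations}
A \emph{rewriting system} on $A$ is a set of rules $w\Rightarrow w'$ with $w,w'\in A^*$. A rewriting step replaces $pwq$ by $pw'q$, and a word that admits no step is a \emph{normal form}. The system is \emph{terminating} if it has no infinite sequence of steps, and \emph{convergent} if moreover every word rewrites to only one normal form. A terminating system whose rules hold in $M$ is a convergent presentation of $M$ if and only if its normal forms map bijectively onto $M$.

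\smallskip
\noindent By Squier's theorem \cite{SOK}, a convergent presentation becomes a \emph{coherent} one, meaning that the relations among its relations are generated as well, once a confluence diagram is added for each overlap of two rules. A monoid with a finite convergent presentation is also of homological type left and right $\mathrm{FP}_\infty$ \cite{Kob}.

\section{Ladders and their crystal structure}\label{sec:ladders}
\noindent In this section we break an equality $[u]\cdot x=[v]$ into local equalities, and show that the resulting diagram can be moved along the crystal graph.

\subsection{Definition of a ladder}
\begin{defin}
Let $u=u_1\cdots u_k$ and $v=v_1\cdots v_k$ be words of the same length, and let $x\in\PP$. A \emph{ladder} for $(u,x,v)$ consists of elements $z_1,\dots,z_k\in\PP$ and \emph{rungs} $r_0,\dots,r_k,s_0,\dots,s_k\in\PP$ such that
\begin{gather}
r_0=s_0=\epsilon,\tag{L1}\label{L1}\\
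r_{j-1}\cdot u_j=z_j\cdot r_j\quad\text{and}\quad s_{j-1}\cdot v_j=z_j\cdot s_j\qquad(1\leq j\leq k),\tag{L2}\label{L2}\\
r_k\cdot x=s_k.\tag{L3}\label{L3}
\end{gather}
Its \emph{width} is the largest of the numbers $\|\sh r_j\|$ and $\|\sh s_j\|$.
\end{defin}

\noindent In other words, a ladder is a commutative diagram in $\PP$ of the form
$$
\xymatrix@C=3pc{
\bullet\ar[r]^{u_1}&\bullet\ar[r]^{u_2}&\bullet\ar@{.}[r]&\bullet\ar[r]^{u_k}&\bullet\ar@/^2.5pc/[dd]^{x}\\
\bullet\ar[u]^{\epsilon}\ar[d]_{\epsilon}\ar[r]^{z_1}&\bullet\ar[u]^{r_1}\ar[d]_{s_1}\ar[r]^{z_2}&\bullet\ar[u]^{r_2}\ar[d]_{s_2}\ar@{.}[r]&\bullet\ar[u]^{r_{k-1}}\ar[d]_{s_{k-1}}\ar[r]^{z_k}&\bullet\ar[u]^{r_k}\ar[d]_{s_k}\\
\bullet\ar[r]_{v_1}&\bullet\ar[r]_{v_2}&\bullet\ar@{.}[r]&\bullet\ar[r]_{v_k}&\bullet}
$$
If a ladder exists, then
\begin{equation}\label{eq:sound}
[u]\cdot x=[z_1\cdots z_k]\cdot r_k\cdot x=[z_1\cdots z_k]\cdot s_k=[v].
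\end{equation}

\begin{prop}\label{prop:nfa}
Let $A\subset\PP$ be finite, $x\in\PP$ and $W\in\N$. The pairs $(u,v)\in(A\times A)^*$ for which $(u,x,v)$ has a ladder of width at most $W$ form a regular language.
\end{prop}
\begin{proof}
The set $R=\{r\in\PP\mid\|\sh r\|\leq W\}$ is finite. Consider the nondeterministic automaton with state set $R\times R$ and initial state $(\epsilon,\epsilon)$, in which $(r,s)$ is final if $r\cdot x=s$. It has a transition from $(r,s)$ to $(r',s')$ labeled $(c,c')$ whenever some $z\in\PP$ satisfies $r\cdot c=z\cdot r'$ and $s\cdot c'=z\cdot s'$. Its accepting runs on $(u,v)$ are the sequences of rungs of the ladders in question.
\end{proof}

\subsection{The action of the Kashiwara operators on ladders}
We begin with a single local replacement.

\begin{lemm}\label{lem:replace}
Let $p,w,w',q$ be words with $[w]=[w']$, and let $g$ be a Kashiwara operator defined on $pwq$. Then
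$$
g(pwq)=\tilde p\,\tilde w\,\tilde q,\qquad g(pw'q)=\tilde p\,\tilde w'\,\tilde q,\qquad[\tilde w]=[\tilde w'],
$$
where each of $\tilde p,\tilde w,\tilde w',\tilde q$ is either the original word or its image under $g$.
\end{lemm}
\begin{proof}
By (K2), the values of $\varepsilon_i$ and $\varphi_i$ on the three factors decide on which of them $g$ acts. These values agree for $w$ and $w'$. If $g$ acts on an outer factor there is nothing more to prove. If it acts on the middle one, then $[gw]=g[w]=g[w']=[gw']$.
\end{proof}

\noindent The next statement is the analogue for ladders of the invariance of reduction strategies in \cite{Meha}.

\begin{prop}\label{prop:transport}
Suppose that $(u,x,v)$ has a ladder, and let $g$ be a Kashiwara operator defined on the word $ux$. Write $g(ux)=u'x'$ with $x'$ a letter, and $v'=gv$. Then $(u',x',v')$ has a ladder of the same width.
\end{prop}
\begin{proof}
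For $0\leq j\leq k$ consider the words
$$
U_j=z_1\cdots z_j\,r_j\,u_{j+1}\cdots u_k\,x,\qquad V_j=z_1\cdots z_j\,s_j\,v_{j+1}\cdots v_k .
$$
They all represent the same element, so $g$ is defined on each of them. They form a chain
$$
\epsilon ux=U_0,\ U_1,\ \dots,\ U_k,\ V_k,\ \dots,\ V_1,\ V_0=\epsilon v .
$$
By \eqref{L2}, the words $U_{j-1}$ and $U_j$ agree outside the positions $j,j+1$, and their factors in these positions represent the same element. The same holds for $V_{j-1}$ and $V_j$. By \eqref{L3}, the words $U_k$ and $V_k$ agree in the first $k$ positions, and their remaining factors represent the same element. By Lemma \ref{lem:replace}, all these statements remain true for the words $gU_j$ and $gV_j$. Moreover $gU_0=\epsilon u'x'$ and $gV_0=\epsilon v'$.

\smallskip
\noindent Let $z'_1\cdots z'_k$ be the common prefix of length $k$ of $gU_k$ and $gV_k$, and let $r'_j$ and $s'_j$ be the letters in position $j+1$ of $gU_j$ and $gV_j$. The first $j$ positions are untouched between $gU_j$ and $gU_k$, and the positions beyond $j+1$ are untouched between $gU_0$ and $gU_j$. The same applies to the $gV_j$. Hence
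$$
gU_j=z'_1\cdots z'_j\,r'_j\,u'_{j+1}\cdots u'_k\,x',\qquad gV_j=z'_1\cdots z'_j\,s'_j\,v'_{j+1}\cdots v'_k ,
$$
and the primed elements satisfy \eqref{L1}, \eqref{L2} and \eqref{L3}. Since $g$ preserves types, they have the same shapes as the unprimed ones.
\end{proof}

\section{Highest weight words and finite automata}\label{sec:hw}
\noindent Here we carry out two computations in highest weight. The first shows that an automaton recognizes standard words, and the second that an automaton can check their products.

\subsection{Recognizing standard words}
\begin{lemm}\label{lem:support}
Let $x,y,z\in\PP$ with $\supp\sh x\subseteq\supp\sh y$. If $xy$ and $yz$ are standard, then so is $xyz$.
\end{lemm}
\begin{proof}
A Kashiwara operator applied to $xyz$ either fixes the factor $xy$ or acts on it, and likewise for $yz$. So the hypotheses and the conclusion depend only on the component of $xyz$, and we may assume that $xyz$ is of highest weight. Let $(\lambda,\mu,\nu)$ be its type and let $J=\supp\mu$. By \eqref{eq:hw}, the standard word $xy$ is of highest weight, so $xy=b_\lambda b_\mu$, and
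\begin{equation}\label{eq:outside}
\varepsilon_i(z)\leq\lambda(i)+\mu(i)=0\qquad\text{for }i\notin J.
\end{equation}
As $b_\mu z$ is standard, we have $b_\mu z=f_{i_l}\cdots f_{i_1}(b_\mu b_\nu)$ for some $l\geq0$. Every one of these operators acts on the second letter, since the weight of the first letter does not drop.

\smallskip
\noindent Suppose that some $i_t$ lies in $J$, and take the least such $t$. Put $z'=f_{i_{t-1}}\cdots f_{i_1}b_\nu$. The root $\alpha_{i_t}$ does not occur in $\nu-\wt(z')$, so $\varepsilon_{i_t}(z')=0<\mu(i_t)=\varphi_{i_t}(b_\mu)$. Then $f_{i_t}$ acts on the first letter of $b_\mu z'$, a contradiction. Thus no $i_t$ lies in $J$. If $l>0$, then $\varepsilon_{i_l}(z)>0$ contradicts \eqref{eq:outside}. Hence $z=b_\nu$, and $xyz$ is standard.
\end{proof}

\begin{cor}\label{cor:nested}
Let $w=c_1\cdots c_k$. If $c_jc_{j+1}$ is standard and $\supp\sh c_j\subseteq\supp\sh c_{j+1}$ for all $j<k$, then $w$ is standard.
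\end{cor}
\begin{proof}
This is clear for $k\leq2$. For $k\geq3$, the word $c_1\cdots c_{k-1}$ is standard by induction. Put $x=[c_1\cdots c_{k-2}]$. By Lemma \ref{lem:std}, the word $xc_{k-1}$ is standard and $\sh x=\tau(c_1\cdots c_{k-2})$, whose support lies in $\supp\sh c_{k-1}$. So $xc_{k-1}c_k$ is standard by Lemma \ref{lem:support}, and $w$ is standard by Lemma \ref{lem:std} $ii)$.
\end{proof}

\begin{prop}\label{prop:regular}
For every finite set $A\subset\PP$, the standard words over $A$ form a regular language.
\end{prop}
\begin{proof}
By the Myhill--Nerode theorem, we must show that there are only finitely many sets $F_w=\{v\in A^*\mid wv\text{ is standard}\}$. If $w$ is not standard, then $F_w$ is empty. Let $w$ be standard, and put $\lambda=\tau(w)$ and $J=\supp\lambda$. Let $xy$ be the standard word of type $(\lambda-\rho_J,\rho_J)$ that represents $[w]$. By Lemma \ref{lem:std} $ii)$ and Lemma \ref{lem:support},
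\begin{align*}
wv\text{ is standard}&\iff xyv\text{ is standard}\\
&\iff v\text{ and }xy[v]\text{ are standard}\\
&\iff v\text{ and }y[v]\text{ are standard}.
\end{align*}
So $F_w$ depends only on $y$, which lies in the finite set $\bigsqcup_{J\subseteq I}B(\rho_J)$.
\end{proof}

\subsection{Ladders of bounded width}
\begin{defin}
Two words $u_1\cdots u_k$ and $v_1\cdots v_k$ of the same length are \emph{$C$-close} if $\|\tau(u_1\cdots u_j)-\tau(v_1\cdots v_j)\|\leq C$ for all $j\leq k$.
\end{defin}

\noindent For $x\in\PP$, let $D(x)$ be the largest value taken on $B(\sh x)$ by any of the functions $\varepsilon_i$.

\begin{prop}\label{prop:exists}
Let $x\in\PP$ and let $C\geq D(x)$ be an integer. If $u$ and $v$ are $C$-close standard words with $[u]\cdot x=[v]$, then $(u,x,v)$ has a ladder of width at most $2C$.
\end{prop}
\begin{proof}
Choose a sequence of operators $e_i$ that takes $ux$ to a word of highest weight. Since $[ux]=[v]$, the same sequence takes $v$ to a word of highest weight. The new triple satisfies the same hypotheses. By Proposition \ref{prop:transport}, applied to the inverse sequence of operators, it suffices to find a ladder for it. So we assume that $ux$ and $v$ are of highest weight.

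\smallskip
\noindent Let $k$ be the common length of $u$ and $v$, and put $\lambda_j=\tau(u_1\cdots u_j)$ and $\nu_j=\tau(v_1\cdots v_j)$. By \eqref{eq:hw}, the word $u$ is of highest weight too. As $u$ and $v$ are standard, we get
$$
u_j=b_{\lambda_j-\lambda_{j-1}},\qquad v_j=b_{\nu_j-\nu_{j-1}},\qquad\lambda_k+\wt(x)=\nu_k .
$$
Define $\kappa_j\in P^+$ to have the central part of $\lambda_j$ and the coordinates
$$
\kappa_j(i)=\max(\lambda_j(i)-C,\,0).
$$
Since $\lambda_j(i)$ is nondecreasing in $j$, we have $\kappa_j-\kappa_{j-1}\in P^+$. Next, $(\lambda_j-\kappa_j)(i)=\min(\lambda_j(i),C)$, so $\lambda_j-\kappa_j$ lies in $P^+$ and has norm at most $C$. Finally, closeness gives $\nu_j(i)\geq\kappa_j(i)$, so $\nu_j-\kappa_j$ lies in $P^+$, and it has norm at most $2C$. We may therefore set
\begin{equation}\label{eq:formula}
z_j=b_{\kappa_j-\kappa_{j-1}},\qquad r_j=b_{\lambda_j-\kappa_j},\qquad s_j=b_{\nu_j-\kappa_j}.
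\end{equation}
Condition \eqref{L1} holds because $\lambda_0=\nu_0=\kappa_0=0$, and \eqref{L2} holds by \eqref{eq:add}.

\smallskip
\noindent It remains to check \eqref{L3}. We have $\varepsilon_i(x)\leq\lambda_k(i)$ because $ux$ is of highest weight, and $\varepsilon_i(x)\leq D(x)\leq C$. Hence
$$
\varepsilon_i(x)\leq\min(\lambda_k(i),C)=\wt(r_k)(i)\qquad\text{for all }i.
$$
By \eqref{eq:hw}, the word $r_kx$ is of highest weight. Its weight is $\lambda_k-\kappa_k+\wt(x)=\nu_k-\kappa_k$, so $r_k\cdot x=s_k$.
\end{proof}

\begin{exo}
Let $\g=\mathfrak{sl}_3$ and $d=0$, and write the columns as $b_{\omega_1}=(1)$, $f_1b_{\omega_1}=(2)$ and $b_{\omega_2}=(12)$. For $u=(1)(1)(12)$, $x=(2)$ and $v=(1)(12)(12)$ we can take $C=1$. Formula \eqref{eq:formula} gives
$$
z_1z_2z_3=\epsilon\,b_{\omega_1}\,\epsilon,\qquad(r_1,r_2,r_3)=(b_{\omega_1},b_{\omega_1},b_{\omega_1+\omega_2}),\qquad(s_1,s_2,s_3)=(b_{\omega_1},b_{\omega_2},b_{2\omega_2}).
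$$
This one ladder yields ladders for all $15$ words in the component of $ux$.
\end{exo}

\begin{thm}\label{thm:mult}
Let $A\subset\PP$ be finite, $x\in\PP$ and $C\in\N$. The pairs $(u,v)$ of $C$-close standard words over $A$ with $[u]\cdot x=[v]$ form a regular language over $A\times A$. So do those with $x\cdot[u]=[v]$.
\end{thm}
\begin{proof}
Let $\mathcal{C}$ be the language of all pairs of $C$-close standard words over $A$. It is regular: standardness is a regular condition by Proposition \ref{prop:regular}, and closeness is checked by an automaton that stores the current difference of total shapes. By Proposition \ref{prop:exists} and \eqref{eq:sound}, a pair in $\mathcal{C}$ satisfies $[u]\cdot x=[v]$ if and only if $(u,x,v)$ has a ladder of width at most $2\max(C,D(x))$. The first claim now follows from Proposition \ref{prop:nfa}.

\smallskip
\noindent If $(u,v)\in\mathcal{C}$, then $u^\dagger$ and $v^\dagger$ are $2C$-close standard words over $A^\dagger$. Moreover $x\cdot[u]=[v]$ is equivalent to $[u^\dagger]\cdot x^\dagger=[v^\dagger]$. So the second language is obtained from the first one for $(A^\dagger,x^\dagger,2C)$ by reversing words, renaming letters and intersecting with $\mathcal{C}$. These operations preserve regularity.
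\end{proof}

\section{Parameterizing the highest weight elements of $Pl(X)$}\label{sec:shapes}
\noindent Fix a finite normal crystal $X$ and put $\Gamma=\Gamma(X)$. To apply Theorem \ref{thm:mult}, we must write the weights in $\Gamma$ as words in such a way that nearby weights get similar words.

\subsection{Shape languages}
\begin{defin}
Let $\Delta$ be a finite alphabet with a map $\delta\mapsto\gamma_\delta$ to $\Gamma$. A regular language $K\subseteq\Delta^*$ is a \emph{shape language} for $\Gamma$ if
\begin{itemize}
\item[(S1)] the map $\delta_1\cdots\delta_k\mapsto\gamma_{\delta_1}+\dots+\gamma_{\delta_k}$ is a bijection from $K$ to $\Gamma$;
\item[(S2)] for every $N$ there is $E$ such that, for all $\lambda,\nu\in\Gamma$ with $\|\lambda-\nu\|\leq N$, the word of $\lambda$ can be turned into the word of $\nu$ by at most $E$ insertions and deletions of letters.
\end{itemize}
\end{defin}

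\begin{exo}\label{ex:sorted}
Let $d=0$ and $\Gamma=P^+$. With $\Delta=I$ and $\gamma_i=\omega_i$, the nondecreasing words form a shape language.
\end{exo}

\noindent In general $\Gamma$ is not free, and we need another construction. It starts from the following known fact, whose short derivation we recall.

\begin{lemm}\label{lem:fg}
The monoid $\Gamma$ is finitely generated.
\end{lemm}
\begin{proof}
Let $V$ be the representation of $G$ with crystal $X$, and let $\mathcal{S}$ be the symmetric algebra of the direct sum of $\dim V$ copies of $V$. By Cauchy's formula and Schur--Weyl duality, the degree $k$ part of $\mathcal{S}$ and the module $V^{\otimes k}$ are direct sums, with positive multiplicities, of the same Schur modules of $V$. So $\Gamma$ is the set of weights of the algebra $\mathcal{S}^U$ of invariants of the maximal unipotent subgroup $U$. The theorem of Hadziev and Grosshans \cite[Theorem 9.4]{Gro} states that the $U$-invariants of a finitely generated commutative algebra with a rational $G$-action are finitely generated. The generators of $\mathcal{S}^U$ can be chosen to be weight vectors, and their weights generate $\Gamma$.
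\end{proof}

\subsection{Reduced vectors}
Choose generators $\gamma_1,\dots,\gamma_m$ of $\Gamma$, and define $\pi:\Z^m\to P$ by $\pi(\ba)=\sum a_t\gamma_t$. Order $\Z^m$ by the sum of the coordinates, with ties broken lexicographically. This total order $\prec$ is invariant under translation and is a well-order on $\N^m$. Call $\ba\in\N^m$ \emph{reduced} if it is the least element of $\N^m$ with image $\pi(\ba)$. Each weight in $\Gamma$ is the image of exactly one reduced vector. The proof of part $iii)$ below is Graver's test set argument from integer programming \cite{Graver}.

\begin{lemm}\label{lem:reduced}
\leavevmode
\begin{itemize}
\item[$i)$] If $\ba$ is reduced and $0\leq\ba'\leq\ba$ coordinatewise, then $\ba'$ is reduced.
\item[$ii)$] There is $\ell\geq2$ such that $\ba\in\N^m$ is reduced whenever $(\min(a_t,\ell))_t$ is reduced.
\item[$iii)$] For each $\beta\in P$, there are only finitely many differences $\ba-\ba'$ of reduced vectors with $\pi(\ba-\ba')=\beta$.
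\end{itemize}
\end{lemm}
\begin{proof}
If $\ba''\in\N^m$ satisfies $\ba''\prec\ba'$ and $\pi(\ba'')=\pi(\ba')$, then $\ba-\ba'+\ba''$ shows that $\ba$ is not reduced. This proves $i)$. By Dickson's lemma, the set of non-reduced vectors has finitely many coordinatewise minimal elements. In view of $i)$, any $\ell\geq2$ that bounds their coordinates satisfies $ii)$.

\smallskip
\noindent For $iii)$, write $\mathbf{y}\sqsubseteq\mathbf{z}$ if each $y_t$ lies weakly between $0$ and $z_t$. By Dickson's lemma in each orthant, $\pi^{-1}(\beta)$ has finitely many $\sqsubseteq$-minimal elements. We claim that $\mathbf{z}=\ba-\ba'$ is one of them. Otherwise take $\mathbf{y}\sqsubseteq\mathbf{z}$ with $\mathbf{y}\neq\mathbf{z}$ and $\pi(\mathbf{y})=\beta$, and put $\mathbf{h}=\mathbf{z}-\mathbf{y}$. Then $\pi(\mathbf{h})=0$ and $\mathbf{h}\sqsubseteq\mathbf{z}$. The $t$-th coordinates of $\ba-\mathbf{h}$ and $\ba'+\mathbf{h}$ lie between $a_t$ and $a'_t$, so both vectors are in $\N^m$. If $\mathbf{h}\succ0$ then $\ba$ is not reduced, and if $\mathbf{h}\prec0$ then $\ba'$ is not reduced. This proves the claim.
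\end{proof}

\subsection{Chains}
Let $\Delta$ be the set of non-empty subsets $S\subseteq\{1,\dots,m\}$, with $\gamma_S=\sum_{t\in S}\gamma_t$. The \emph{content} of a word $S_1\cdots S_k\in\Delta^*$ is the vector $\ba\in\N^m$ in which $a_t$ counts the $j$ with $t\in S_j$. The word is a \emph{chain} if $S_1\subseteq\dots\subseteq S_k$, or equivalently if each $t$ occupies the last $a_t$ positions. Every $\ba\in\N^m$ is thus the content of exactly one chain. This chain has length $\max_ta_t$, and its $l$-th letter from the right is $\{t\mid a_t\geq l\}$. Let $K_0$ be the set of chains with reduced content.

\begin{prop}\label{prop:chains}
The set $K_0$ is a shape language for $\Gamma$. With $\ell$ as in Lemma \ref{lem:reduced}, a word lies in $K_0$ if and only if all its factors of length at most $\ell$ do.
\end{prop}
\begin{proof}
A factor of a chain is a chain with coordinatewise smaller or equal content, so $K_0$ is closed under factors by Lemma \ref{lem:reduced} $i)$. Conversely, suppose that all factors of length at most $\ell$ of a word lie in $K_0$. Since $\ell\geq2$, the word is a chain, say of content $\ba$. Its last $\ell$ letters, or the whole word if it is shorter, have content $(\min(a_t,\ell))_t$. So $\ba$ is reduced by Lemma \ref{lem:reduced} $ii)$. This proves the second claim, which implies that $K_0$ is regular.

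\smallskip
\noindent Condition (S1) holds by construction. Changing one coordinate of $\ba$ by $1$ replaces, inserts or deletes one letter of its chain. So the chains of $\ba$ and $\ba'$ are related by at most $2\sum_t|a_t-a'_t|$ insertions and deletions. As only finitely many $\beta\in P$ have norm at most $N$, condition (S2) follows from Lemma \ref{lem:reduced} $iii)$.
\end{proof}

\section{Biautomatic structures and convergent presentations for $Pl(X)$ and $Pl(\g)$}\label{sec:main}
\noindent Let $K\subseteq\Delta^*$ be a shape language for $\Gamma=\Gamma(X)$. We take as generators of $Pl(X)$ the finite set
$$
A=\{(\delta,c)\mid\delta\in\Delta,\ c\in B(\gamma_\delta)\}.
$$
The first components of a word $w\in A^*$ form its \emph{label}, a word in $\Delta^*$. The second components form a word over $\PP$, and $[w]$, $\tau(w)$ and standardness refer to that word. We set
$$
L(K)=\{w\in A^*\mid w\text{ is standard and its label lies in }K\}.
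$$

\subsection{Biautomaticity}
\begin{thm}\label{thm:lift}
For every shape language $K$, the language $L(K)$ maps bijectively onto $Pl(X)$ and is a biautomatic structure.
\end{thm}
\begin{proof}
The language $L=L(K)$ is regular by Proposition \ref{prop:regular}. It maps bijectively onto $Pl(X)$ by (S1) and Lemma \ref{lem:std} $iii)$. We interpret the padding symbol $\$$ as the empty column $\epsilon$. By Lemma \ref{lem:std} $iv)$, a padded word of $L$ is then still standard.

\smallskip
\noindent Fix $x\in Pl(X)$, let $(u,v)$ lie in $L_x$ or in ${}_xL$, and put $\lambda=\sh[u]$ and $\nu=\sh[v]$. In the first case, \eqref{eq:hw} shows that $\nu-\lambda$ is a weight of $B(\sh x)$. In the second, $\nu^\dagger-\lambda^\dagger$ is a weight of $B(\sh x^\dagger)$. So $\|\lambda-\nu\|$ is bounded in terms of $x$ alone. By (S2), the labels of $u$ and $v$ are related by at most $E$ insertions and deletions, where $E$ depends only on $x$.

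\smallskip
\noindent Let $H=\max_\delta\|\gamma_\delta\|$. For $j\geq0$, consider the sum of the $\gamma_\delta$ over the first $j$ letters of a label, or over all of them if there are fewer than $j$. One insertion or deletion adds at most one term to this sum and removes at most one, so it changes the sum by a weight of norm at most $2H$. Hence the right paddings of $u$ and $v$ are $2HE$-close. For the left paddings, the same argument bounds by $2HE$ the difference of total shapes of any two corresponding suffixes, including the whole words. So the left paddings are $4HE$-close.

\smallskip
\noindent Either padding of $L\times L$ is a regular language. By what we have just shown, the corresponding padding of $L_x$ or ${}_xL$ consists of those of its words that are sent, letter by letter, into one of the two languages of Theorem \ref{thm:mult}, with $C=4HE$. It is therefore regular.
\end{proof}

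\noindent Applying this to Example \ref{ex:sorted} gives the following.

\begin{cor}\label{cor:tableaux}
For every complex semisimple Lie algebra $\g$ and every numbering of its fundamental weights, the standard tableaux form a biautomatic structure for $Pl(\g)$. In particular, the plactic monoids of types $F_4$, $E_6$, $E_7$ and $E_8$ are biautomatic.
\end{cor}

\subsection{Convergent presentations}
\begin{thm}\label{thm:main}
Let $X$ be the crystal of a finite-dimensional representation of a connected complex reductive group. Then $Pl(X)$ has a finite convergent presentation whose normal forms are a biautomatic structure.
\end{thm}
\begin{proof}
Take $K_0$ and $\ell$ from Proposition \ref{prop:chains}, and let $L=L(K_0)$. By Theorem \ref{thm:lift}, $L$ is a biautomatic structure, and for each $w\in A^*$ there is a unique $\widehat w\in L$ with $[\widehat w]=[w]$. Consider the finite rewriting system
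\begin{equation}\label{eq:rules}
w\Longrightarrow\widehat w\qquad\text{for }w\in A^*\setminus L\text{ of length at most }\ell .
\end{equation}

\noindent We first show that its set of normal forms is $L$. Factors of words in $L$ lie in $L$, so these words are normal forms. Conversely, let $w$ be a normal form. Its label lies in $K_0$ by Proposition \ref{prop:chains}, and its factors of length $2$ are standard. All $\gamma_t$ lie in $P^+$, so $S\subseteq S'$ implies $\supp\gamma_S\subseteq\supp\gamma_{S'}$. By Corollary \ref{cor:nested} the word $w$ is standard, and thus $w\in L$.

\smallskip
\noindent It remains to prove termination. To a word $u$ with label $S_1\cdots S_k$ we attach the triple
$$
\Big(\text{height of }\tau(u)-\sh[u],\quad\cont(u),\quad\sum_{j=1}^k(k-j)\,|S_j|\Big)\in\N\times\N^m\times\N,
$$
where $\cont(u)$ is the content of the label. We compare triples lexicographically, using $\prec$ on the middle entry. This is a well-order. We check that every step $pwq\Rightarrow p\widehat wq$ lowers the triple.
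\begin{itemize}
\item[1.] Suppose that $w$ is not standard. Then $\tau(w)-\tau(\widehat w)=\tau(w)-\sh[w]$ is a non-zero element of $Q^+$, so the first entry drops.
\item[2.] Suppose that $w$ is standard and $\cont(w)$ is not reduced. Then $\tau(w)=\tau(\widehat w)$, so the first entry is unchanged. The vector $\cont(\widehat w)$ is the reduced vector with the same image as $\cont(w)$, so the second entry drops.
\item[3.] Suppose that $w$ is standard and $\ba=\cont(w)$ is reduced. Then the first two entries are unchanged. The label of $\widehat w$ is the chain of content $\ba$, while the label of $w$ is not a chain because $w\notin L$. In the third entry, the contribution of $q$ is unchanged. That of $p$ does not grow, since $|\widehat w|=\max_ta_t\leq|w|$. That of the middle factor drops, since each $t$ occupies the last $a_t$ positions of $\widehat w$, whereas some $t$ does not occupy the last $a_t$ positions of $w$.
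\end{itemize}
So \eqref{eq:rules} terminates. Its rules hold in $Pl(X)$ and its normal forms map bijectively onto $Pl(X)$, hence it is a convergent presentation.
\end{proof}

\noindent By \cite{SOK} and \cite{Kob}, each of these monoids has a finite coherent presentation and is of type left and right $\mathrm{FP}_\infty$. For $Pl(\g)$ we may take the fundamental weights as the $\gamma_t$. Then every vector is reduced and $\ell=2$ suffices, so the presentation takes the following form.

\begin{cor}\label{cor:coherent}
The monoid $Pl(\g)$ has a finite convergent presentation on the generators $\bigsqcup_{\varnothing\neq J\subseteq I}B(\rho_J)$. It has one rule with source $c_1c_2$ for each $c_1\in B(\rho_J)$ and $c_2\in B(\rho_{J'})$, except when $J\subseteq J'$ and $c_1c_2$ is standard. It extends to a coherent presentation with one generating $3$-cell for each word $c_1c_2c_3$ such that $c_1c_2$ and $c_2c_3$ are both sources of rules.
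\end{cor}

\subsection{Limits of the results}
Corollary \ref{cor:coherent} uses more generators than Corollary \ref{cor:tableaux}. We first show that in types $D$ and $E$ the standard tableaux cannot serve as its normal forms. The cause is the difference between standard and weakly standard tableaux, for which see \cite{Mul1,Mul2}.

\begin{prop}\label{prop:branch}
Suppose that the Dynkin diagram of $\g$ has a branch vertex. For any numbering of the fundamental weights, and for every $k\geq1$, there is a word of length $k+2$ that is not a standard tableau although all its proper factors are. Hence no finite rewriting system on $\bigsqcup_iB(\omega_i)$ has the standard tableaux as its set of normal forms.
\end{prop}
\begin{proof}
The component of the diagram with the branch vertex is simply laced and has three end vertices, say $p<q<r$. The path $r=i_1,i_2,\dots,i_l=p$ is a subdiagram of type $A_l$ that avoids $q$. Under the operators of this subdiagram, $b_{\omega_r}$ generates the crystal of the vector representation of $\mathfrak{sl}_{l+1}$. Its last vertex $x=f_{i_l}\cdots f_{i_1}b_{\omega_r}$ has $\varepsilon_p(x)=1$, and $\varepsilon_i(x)=0$ for the other $i$ on the path. For $i$ off the path we have $\varepsilon_i(x)=0$ too, since $\alpha_i$ does not occur in $\omega_r-\wt(x)$. By \eqref{eq:hw}, the word
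$$
w_k=b_{\omega_p}\,(b_{\omega_q})^k\,x
$$
is of highest weight. As $x\neq b_{\omega_r}$, it is not standard. Its prefix $b_{\omega_p}(b_{\omega_q})^k$ is a standard tableau. So is its suffix $(b_{\omega_q})^kx$, which equals $f_{i_l}\cdots f_{i_1}\big((b_{\omega_q})^kb_{\omega_r}\big)$ because $\varphi_{i_t}(b_{\omega_q})=0$ for all $t$. A rewriting system as in the statement would need a rule with source $w_k$ for every $k$.
\end{proof}

\begin{remark}
The system of \cite{Hage} has one rule for each word of length $2$ that is not a standard tableau. The word $w_1$ and the standard tableau representing $[w_1]$ are two different normal forms of that system with the same value. So it is not a convergent presentation of $Pl(\g)$ in these types. The presentation of type $D_n$ in \cite{CGM19} has other generators and is not affected.
\end{remark}

\noindent We now turn to abstract crystals. In \cite{CGM19}, a finite \emph{crystal basis} is a directed graph $Y$ with labeled edges, in which the edges with any one label form disjoint paths. The operators $e_i,f_i$ extend to $Y^*$ by the rule in (K2). One also fixes a weight homomorphism on $Y^*$ that every $f_i$ lowers, for some partial order on the weights. Two words are identified, $u\equiv v$, if a weight-preserving isomorphism of their components sends $u$ to $v$. This is a congruence, and the quotient is the crystal monoid.

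\smallskip
\noindent Let $Y$ be the graph
$$
1\stackrel{1}{\longrightarrow}2\stackrel{2}{\longrightarrow}3,\qquad\qquad\bar3\stackrel{2}{\longrightarrow}\bar2\stackrel{1}{\longrightarrow}\bar1,\qquad\qquad a\stackrel{2}{\longrightarrow}\bar a .
$$
We call the first six letters \emph{numerals}. For a word $w$, let $h(w)$ be the number of letters $a$ minus the number of letters $\bar a$. The weight of $w$, in $\Z^7$, consists of $h(w)$ and the multiplicities of the six numerals. We order weights by the linear form with value $1$ on $1,\bar3,a$, value $0$ on $2,\bar2$ and value $-1$ on $3,\bar1,\bar a$. It drops along every edge.

\smallskip
\noindent The operators are computed by the usual bracketing. Write $+$ for the source and $-$ for the target of an edge labeled $i$, ignore the other letters, and cancel factors $+-$ repeatedly. Then $e_i$ acts on the rightmost remaining $-$, and $f_i$ on the leftmost remaining $+$. For instance $a\bar a$ is an isolated vertex of weight $0$, so it is equivalent to the empty word.

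\begin{lemm}\label{lem:rigid}
Let $u,v,u',v'\in\{a,\bar a\}^*$. If $u1v\equiv u'1v'$ or $u\bar1v\equiv u'\bar1v'$, then $h(u)=h(u')$ and $h(v)=h(v')$.
\end{lemm}
\begin{proof}
Reversing words and exchanging barred with unbarred letters exchanges $e_i$ with $f_i$ and preserves $\equiv$. So we treat only the numeral $1$. After cancelling factors $a\bar a$, it suffices to show that the class of
$$
w=w(p,q,r,s)=\bar a^{\,p}a^q\,1\,\bar a^{\,r}a^s
$$
determines $(p,q,r,s)$. We use induction on $q+r$. We have
$$
\varepsilon_2(w)=p+\max(r-q,0),\qquad\varepsilon_2(f_1w)=p+\max(r-q-1,0),
$$
and there are three cases.
\begin{itemize}
\item[1.] If $r>q$, then $\varepsilon_2(f_1w)<\varepsilon_2(w)$ and $e_2w=w(p,q,r-1,s+1)$.
\item[2.] If $r\leq q$ and $q>0$, then $\varepsilon_2(f_1w)=\varepsilon_2(w)$ and $e_1f_2f_1w=w(p+1,q-1,r,s)$.
\item[3.] If $r=q=0$, then $\varepsilon_2(f_1w)=\varepsilon_2(w)$ and $e_1f_2f_1w$ is undefined, since the numeral of $f_2f_1w$ is $3$.
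\end{itemize}
The class of $w$ therefore determines which case occurs. Kashiwara operators send equivalent words to equivalent words, so in the first two cases we conclude by induction. In the third, $p=\varepsilon_2(w)$ and $s=\varphi_2(w)$.
\end{proof}

\begin{thm}\label{thm:counter}
The crystal monoid $M=Y^*/\!\equiv$ is neither automatic nor finitely presented.
\end{thm}
\begin{proof}
Put $y_k=a^k1\bar a^{\,k}$. These words are pairwise inequivalent by Lemma \ref{lem:rigid}. On the other hand, each $y_k\bar1$ is an isolated vertex with the weight of $1\bar1$, so
$$
y_k\bar1\equiv1\bar1\qquad\text{for all }k\geq0.
$$

\noindent Suppose that $M$ has an automatic structure $L$, over any finite generating set. Choose $v_0\in L$ representing $1\bar1$. The set of $w$ with $(w,v_0)\in L_{\bar1}$ is regular. Replacing each generator by a word over $Y$, we obtain a regular language $Z\subseteq Y^*$ that represents exactly the solutions $y\in M$ of $y\bar1=1\bar1$. Comparing weights, every word of $Z$ is $u1v$ with $u,v\in\{a,\bar a\}^*$ and $h(u)+h(v)=0$. Take a deterministic automaton for $Z$. If two prefixes of words in $Z$ lead to the same state, they have a common continuation in $Z$, and so the same value of $h$. Thus $h(u)$ is bounded on $Z$. As $u1v\bar1$ is isolated, the word $uv$ cancels completely, which gives $u1v\equiv y_k$ with $k=h(u)$. So $Z$ represents finitely many elements, although it must represent every $y_k$. This is a contradiction.

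\smallskip
\noindent Suppose now that $M$ is finitely presented. Then it has a presentation on $Y$ in which both sides of every relation have length at most some $N$. A word equivalent to $1\bar1$ has the form $u_0\,1\,u_1\,\bar1\,u_2$ with $u_0,u_1,u_2\in\{a,\bar a\}^*$, by its weight and because $e_1$ is undefined on it. If $|h(u_1)|>N$, then a factor of length at most $N$ contains at most one numeral. A relation without numerals preserves $h(u_1)$ because it preserves weights. A relation with one numeral preserves $h(u_1)$ by Lemma \ref{lem:rigid}. So for $k>N$, every word derivable from $y_k\bar1$ has $h(u_1)=-k$, and $1\bar1$ is not among them. This is again a contradiction.
\end{proof}

\end{document}
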